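\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{assum}{Assumption}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}

\begin{document}
\title{The Mantel-Haenszel Odds Ratio and Risk Difference Estimators Are Maximin Efficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Mantel-Haenszel (MH) estimators are reputed to be both robust and nearly efficient, but the evidence on efficiency has come from special cases and numerical studies. We determine exactly how efficient they are and show that they are optimal in a precise sense. For a common odds ratio $\psi$, the efficiency of the MH estimator relative to conditional maximum likelihood is at least $4\psi/(1+\psi)^2$, whatever the number of strata, their sizes, the allocation and the baseline risks. The constant is sharp. The bound comes from a finite-sample matrix inequality that also covers stratified logistic regression with arbitrary covariates. We then allow dependent outcomes. We give the variance formula for the MH risk difference, answering a question of Qiu et al.\ (2024), and prove that at binomial laws no confidence interval valid under dependence improves on a weighted MH interval. It follows that, among all such intervals, the classical MH odds ratio and risk difference have the greatest guaranteed efficiency. A parallel result holds for the average treatment effect in 1:1 randomized trials with arbitrarily heterogeneous effects.
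\end{abstract}

\section{Introduction}

The Mantel-Haenszel (MH) estimators (Mantel and Haenszel, 1959; Greenland and Robins, 1985) are the usual way to combine stratified $2\times2$ tables. They have closed forms, and they are consistent with a few large strata as well as with many small ones. Qiu et al.\ (2024) studied the MH risk difference in randomized trials without assuming a common effect, and gave variance estimators that work in both regimes; see also Glimm (2026). Two matters were left unresolved. The first is efficiency: in their sparse-stratum simulations, none of the competing estimators was best throughout. The second is dependence. The MH odds ratio remains consistent when outcomes within an arm are dependent, whereas conditional maximum likelihood generally does not (Liang, 1985), and they asked whether the risk difference shares this property and how its variance should then be estimated. Behind both matters lies one question: how much precision do the MH estimators give up, and could an equally robust method give up less?

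Most work on this question concerns the odds ratio. The MH estimator is fully efficient at $\psi=1$ (Birch, 1964; Breslow, 1981), and otherwise only in special configurations (Tarone et al., 1983). Breslow (1981), Donner and Hauck (1986) and Hauck and Donner (1988) computed its efficiency for selected designs and found it to be high. When all tables are large, the estimator behaves like a weighted mean with slightly wrong weights, and the loss can be bounded by Kantorovich's inequality (Tukey, 1948). This argument does not apply to small tables. There the MH equation is a nonlinear function of the sufficient statistic, and information is lost inside each table. We know of no earlier efficiency bound valid for all table sizes, and of no exact optimality property of the MH odds ratio away from $\psi=1$.

In this article we supply both. Our main result is that the losses within and between tables, taken together, never exceed Kantorovich's bound. It holds exactly for every collection of strata and any number of covariates, and involves no baseline risks. Our second result is that, at binomial laws, any method valid under dependence is at best as precise as an MH estimator whose weights depend on the table sizes. Combining the two, we find the largest efficiency that such a method can guarantee, and the classical weights attain it. We obtain the same conclusion for the risk difference, and an analogue for the average treatment effect (ATE).

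Section \ref{sec:setup} gives the notation and reviews the estimators. Section \ref{sec:main} contains the main results. Section \ref{sec:ext} treats the ATE and multiple treatments, and Section \ref{sec:disc} is a discussion. All proofs are in the Supplement.

\section{Setup and Review}\label{sec:setup}

\subsection{Setup}

There are $K$ independent strata. In stratum $k$, let $n_{yak}$ be the number of patients with outcome $y\in\{0,1\}$ in arm $a\in\{0,1\}$, and let a dot denote summation. Let $p_{1k}$ and $p_{0k}$ be the risks in the two arms, and $q_{ak}=1-p_{ak}$. The \emph{binomial model} states that the outcomes are independent given these risks and the treatment assignments.

Throughout, $z$ is the $1-\alpha/2$ standard normal quantile, $\preceq$ is the positive semidefinite order, and
\[
e(\kappa)=\frac{4\kappa}{(1+\kappa)^2}.
\]

\subsection{Review: MH estimators}

Write $w_k=n_{.1k}n_{.0k}/n_{..k}$ and $\hat\delta_k=n_{11k}/n_{.1k}-n_{10k}/n_{.0k}$, with $\hat\delta_k=0$ if an arm is empty. The MH odds ratio $\hat\psi$ and the MH risk difference $\hat\delta$ solve $\sum_kg_k=0$, where respectively
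\begin{equation}\label{eq:g}
g_k=\frac{n_{11k}n_{00k}-\psi\,n_{01k}n_{10k}}{n_{..k}},\qquad g_k=w_k(\hat\delta_k-\delta).
\end{equation}
Let $\gamma$ stand for $\log\psi$ or $\delta$. By the \emph{MH interval} we mean the Wald interval for $\gamma$ with the sandwich variance $\sum_kg_k^2/(\sum_k\partial g_k/\partial\gamma)^2$, evaluated at the estimate. For the odds ratio, this type of variance estimator is due to Liang (1985).

\subsection{Review: stratified logistic regression}

More generally, let patient $i$ have covariates $x_i\in\mathbb R^d$, and put $\theta_i=\exp(x_i^\top\beta)$. Suppose that the outcomes are independent and that patient $i$ in stratum $k$ has response odds $\exp(\alpha_k)\theta_i$. Given its size, the set $S_k$ of responders has probability proportional to $\prod_{i\in S_k}\theta_i$. The conditional likelihood has information
\[
I=\sum_k\cov\Big(\sum_{i\in S_k}x_i\Big).
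\]
Conditional maximum likelihood is the natural benchmark, since it attains the semiparametric bound when the law of the intercepts is unrestricted (Lindsay, 1983; Hahn, 1997).

The MH equation compares each responder with each non-responder in the same stratum:
\begin{equation}\label{eq:gen}
g_k=\frac1{n_{..k}}\sum_{i\in S_k}\ \sum_{j\notin S_k}\theta_j(x_i-x_j).
\end{equation}
When $x_i$ is the treatment indicator, this is the first function in \eqref{eq:g}. Pairwise equations of this kind go back to Davis (1985) and, with other pair weights, Liang (1987). Put
\[
R=-\sum_kE\Big(\frac{\partial g_k}{\partial\beta^\top}\Big),\qquad \Omega=\sum_k\cov(g_k),
\]
so that $R^{-1}\Omega R^{-\top}$ is the sandwich covariance of the MH estimator. The moments in $I$, $R$ and $\Omega$ are all conditional on the covariates and the numbers of responders.

\section{Main results}\label{sec:main}

\subsection{A sharp efficiency bound for all regimes}

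\begin{theo}\label{th:bound}
Suppose that $1\le\theta_i\le\psi$ for all patients. Then, for any strata, covariates and numbers of responders, $R$ is symmetric, $I\preceq R\preceq\Omega$, and
\begin{equation}\label{eq:key}
\Omega+\psi I\preceq(1+\psi)R .
\end{equation}
If $I$ is nonsingular, then
\[
I^{-1}\preceq R^{-1}\Omega R^{-1}\preceq\frac{(1+\psi)^2}{4\psi}\,I^{-1}.
\]
\end{theo}

Multiplying every $\theta_i$ by the same constant does not change the sandwich covariance. In the last display, therefore, $\psi$ may be taken to be $\max_i\theta_i/\min_i\theta_i$. The bound holds for every contrast of $\beta$ and does not depend on the dimension. Because \eqref{eq:key} is additive over strata, large and small strata may be mixed freely.

The proof views \eqref{eq:gen} as the generator of a Markov chain applied to the sufficient statistic, in the spirit of Baddeley (2000). The chain exchanges a responder with a non-responder. We split the square of the generator into two parts, following the Bochner method of Boudou et al.\ (2006). One part is nonnegative and vanishes on linear statistics. We show that the other lies between $1$ and $\psi$ times the Dirichlet form, and conclude with a variance bound of Brascamp--Lieb type (Brascamp and Lieb, 1976; Chafa\"i and Joulin, 2013). Spectral gaps for such chains were studied by Caputo (2008), and were related to statistical efficiency by Koehler et al.\ (2023). Here the spectral gap, combined with $\Omega\preceq\psi R$, would give only the factor $\psi$.

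For $2\times2$ tables, the sandwich variance is the asymptotic variance whenever the information diverges. By relabeling the arms we may assume that $\psi\ge1$.

\begin{theo}\label{th:or}
Assume the binomial model with a fixed common odds ratio $\psi\ge1$. Along any sequence of collections of margins with $I\to\infty$, conditionally on the margins,
\[
\frac{\log\hat\psi-\log\psi}{\sqrt\Omega/R}\xrightarrow{d}N(0,1),\qquad\text{and}\qquad \frac{I^{-1}}{\Omega/R^2}\ge e(\psi).
\]
The constant $e(\psi)$ cannot be increased, even if all tables have the same treatment totals.
\end{theo}

\subsection{Dependent outcomes}

We first answer the question of Qiu et al.\ (2024) about the risk difference. This part is elementary. It allows dependence within and between the arms of a stratum, and needs no common effect.

\begin{theo}\label{th:rd}
Fix the treatment totals, and let the outcomes within each stratum have any joint law. Put $\delta_k=E\hat\delta_k$, $\delta_{\rm MH}=\sum_kw_k\delta_k/\sum_kw_k$ and $s^2=\sum_kw_k^2\var(\hat\delta_k)$. If $\max_kw_k/s\to0$, then
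\[
\frac{\hat\delta-\delta_{\rm MH}}{s/\sum_kw_k}\xrightarrow{d}N(0,1),\qquad
\frac{\sum_kw_k^2(\hat\delta_k-\hat\delta)^2}{s^2+\sum_kw_k^2(\delta_k-\delta_{\rm MH})^2}\xrightarrow{p}1,
\]
and $\hat\delta-\delta_{\rm MH}\to0$ in probability.
\end{theo}

Thus the MH interval is asymptotically exact under a common risk difference, and is at worst conservative otherwise. Many strata are needed, since all outcomes in an arm could be copies of one another.

We next ask whether some other method could do better. We use the following model, which has the type of dependence considered by Liang (1985).

\begin{assum}[Dependence model]\label{as:dep}
The tables are independent and identically distributed. Their size $(n_{.1k},n_{.0k})$ takes finitely many values, with both entries positive. Given the size and a latent stratum variable, the two arms are independent, the outcomes within an arm have any joint law, and the average risks $p_{1k},p_{0k}\in(0,1)$ have a common effect $\gamma$.
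\end{assum}

A \emph{binomial law} is a member of this model in which outcomes within arms are also conditionally independent. The risks may have any distribution, which may depend on the size.

We call a confidence interval \emph{valid} in a model if its asymptotic coverage, as $K\to\infty$, is at least $1-\alpha$ along every sequence of laws in the model that have the same possible sizes and whose table probabilities converge to strictly positive limits. By Lindeberg's theorem, the MH interval is valid under Assumption \ref{as:dep}. To compare arbitrary intervals, define the \emph{effective standard deviation} at a law $P$ by
\[
\sigma(P)=\inf\big\{\sigma:\ P(\text{length}\le2z\sigma/\sqrt K)\to1\big\}.
\]
For a Wald interval with a consistent variance estimator, this is the usual asymptotic standard deviation.

\begin{theo}\label{th:complete}
Consider either the odds ratio or the risk difference. Let $P$ be a binomial law with risks bounded away from $0$ and $1$. For each table size $u$, let $\rho_u$ be its probability, $R_u=-E(\partial g_k/\partial\gamma\mid u)$ and $\Omega_u=E(g_k^2\mid u)$. Then every interval that is valid under Assumption \ref{as:dep} has
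\[
\sigma^2(P)\ge\Big(\sum_u\rho_uR_u^2/\Omega_u\Big)^{-1}.
\]
\end{theo}

The right side is the asymptotic variance of the MH estimator in which tables of size $u$ receive the extra weight $R_u/\Omega_u$. In particular, when all tables have the same size, no valid interval is shorter than the classical MH interval, even one designed with knowledge of $P$. The bound has the form found by Chamberlain (1987) for conditional moment restrictions. The reason is that $E(g_k\mid u)=0$ turns out to be the only linear restriction that survives dependence.

\subsection{Maximin efficiency}

Define the \emph{efficiency} of an interval at a binomial law $P$ as $\sigma_*^2(P)/\sigma^2(P)$, where the benchmark $\sigma_*^2$ exploits independence. For the odds ratio, $\sigma_*^{-2}$ is the expected conditional information in one table. For the risk difference, which has no conditional likelihood, it is the Cram\'er--Rao information
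\[
\sigma_*^{-2}=E\big\{(p_{1k}q_{1k}/n_{.1k}+p_{0k}q_{0k}/n_{.0k})^{-1}\big\}.
\]
The \emph{guaranteed efficiency} over a class of laws is the infimum of the efficiency over that class.

\begin{theo}\label{th:maximin}
Among all intervals that are valid under Assumption \ref{as:dep}:
\begin{enumerate}
\item[(a)] The largest guaranteed efficiency over binomial laws with common odds ratio $\psi$ is $e(\psi)$.
\item[(b)] For $0<\epsilon<1/2$, the largest guaranteed efficiency over binomial laws with a common risk difference and all risks in $[\epsilon,1-\epsilon]$ is $e(\kappa)$, where $\kappa=1/\{4\epsilon(1-\epsilon)\}$.
\end{enumerate}
In both cases the classical MH interval attains the maximum, simultaneously for all $\psi$ or all $\epsilon$.
\end{theo}

The worst-case loss of the MH estimators is therefore exactly the loss that validity under dependence imposes on every method. Table \ref{tb:values} gives some values.

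\begin{table}[ht]
\centering
\caption{Maximin efficiency, in percent, from Theorems \ref{th:maximin} and \ref{th:ate}.}\label{tb:values}
\begin{tabular}{cc@{\qquad}cc@{\qquad}cc}
\toprule
\multicolumn{2}{c}{Odds ratio}&\multicolumn{2}{c}{Risk difference}&\multicolumn{2}{c}{ATE}\\
$\psi$ or $1/\psi$&Efficiency&Range of risks&Efficiency&Smallest stratum&Efficiency\\
\midrule
1.5&96.0&$[0.30,0.70]$&99.2&20&95.0\\
2&88.9&$[0.20,0.80]$&95.2&10&90.0\\
3&75.0&$[0.10,0.90]$&77.9&4&75.0\\
5&55.6&$[0.05,0.95]$&53.7&2&50.0\\
\bottomrule
\end{tabular}
\end{table}

\section{Extensions}\label{sec:ext}

\subsection{The average treatment effect in randomized trials}

We now drop the common effect and let the treatment totals be random.

\begin{assum}[Randomized trial]\label{as:rct}
The triples $(n_{..k},p_{0k},p_{1k})$ are independent and identically distributed, with any law under which the risks lie in $(0,1)$ and the sizes are bounded and at least $r\ge2$. Treatments are assigned by independent fair coins, and the binomial model holds.
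\end{assum}

With $\delta_k=p_{1k}-p_{0k}$, the estimand is $\delta_{\rm ATE}=E(n_{..k}\delta_k)/E(n_{..k})$. The benchmark is the variance of the augmented estimator that is given the true stratum risks,
\[
\sigma_*^2=\frac{E\{n_{..k}^2(\delta_k-\delta_{\rm ATE})^2+2n_{..k}(p_{1k}q_{1k}+p_{0k}q_{0k})\}}{\{E(n_{..k})\}^2}.
\]
For even sizes, this is also the variance of a trial that is exactly balanced in every stratum.

Let the \emph{size-corrected} MH interval be the one with $w_k$ replaced by $w_kn_{..k}/(n_{..k}-1)$. Its numerator is proportional to a leave-one-out adjusted estimator (Wu and Gagnon-Bartsch, 2018; Abadie et al., 2025). When the strata have equal sizes, it is the classical MH interval.

\begin{theo}\label{th:ate}
Among all intervals for $\delta_{\rm ATE}$ that are valid under Assumption \ref{as:rct}, the largest guaranteed efficiency over that model is $1-1/r$. The size-corrected MH interval attains it. The same holds if all strata are required to have size $r$.
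\end{theo}

No restriction is placed on the variability of the $\delta_k$ or on their association with stratum size.

\subsection{Multiple treatments and ranking}

With several arms, let $x_i$ be the vector of indicators of the non-reference arms. Then \eqref{eq:gen} is linear in the odds ratios, so the MH estimator solves a linear system. Theorem \ref{th:bound} gives efficiency at least $e(\psi)$ for every treatment contrast, where $\psi$ is the odds ratio between the best and worst arms.

With one responder per stratum, the conditional model is the Luce choice model. The linear system is then the balance equation used in spectral ranking (Negahban et al., 2017; Maystre and Grossglauser, 2015). Hence the same guarantee, relative to maximum likelihood, holds for this spectral estimator on every connected comparison design.

\section{Discussion}\label{sec:disc}

Our findings can be summarized as follows.
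\begin{enumerate}
\item The MH odds ratio has efficiency at least $4\psi/(1+\psi)^2$ in every regime. The constant is sharp, and the bound extends to arbitrary covariates.
\item With many strata, the MH risk difference remains consistent and asymptotically normal under arbitrary dependence within strata, and the sandwich variance gives valid intervals.
\item Among methods that are valid under dependence, none guarantees more efficiency than these two estimators.
\item For the ATE in a 1:1 trial with sampled strata, no valid method guarantees more efficiency than the size-corrected MH risk difference.
\end{enumerate}

In practice, the bound for the odds ratio can be read from the effect size alone. If the odds ratio lies between $1/2$ and $2$, the asymptotic standard error of the MH estimator exceeds that of conditional logistic regression by at most $6.1\%$. For the risk difference the guarantee depends on the range of the risks, and it is weak when some strata have very rare outcomes.

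The results have limits. Maximin efficiency is a worst-case property, and at a particular law another estimator may be more precise. Theorem \ref{th:ate} requires equal allocation and treats the strata as sampled, whereas Qiu et al.\ (2024) sample patients from fixed strata. With several covariates, Theorem \ref{th:bound} compares sandwich covariances, and we have proved a limit theorem for all regimes only for $2\times2$ tables. We do not know the sharp constant for outcomes with more than two categories.

\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\section{Supplement: Technical proofs}

\subsection{Proof for Theorem \ref{th:bound}}

Consider one stratum with $N$ patients and $m$ responders. We may assume that $0<m<N$, since otherwise the stratum contributes nothing. Write $\theta_B=\prod_{i\in B}\theta_i$, so that the responder set has law $P(S)=\theta_S/Z$. We write $S-i+j$ for $(S\setminus\{i\})\cup\{j\}$, and similarly for related sets. For a real function $f$ of $S$, define
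\[
D_{ij}f(S)=f(S)-f(S-i+j),\qquad \cL f(S)=\frac1N\sum_{i\in S}\sum_{j\notin S}\theta_jD_{ij}f(S).
\]
Since $P(S)\theta_j=P(S-i+j)\theta_i$, the operator $\cL$ is self-adjoint in $L^2(P)$, and $E\cL f=0$. Put $\cE(f,h)=E(f\cL h)$ and $\cE(f)=\cE(f,f)$. Then
\begin{equation}\label{eq:dir}
N\cE(f)=\frac1{2Z}\sum_S\sum_{i\in S}\sum_{j\notin S}\theta_{S+j}\{D_{ij}f(S)\}^2,
\end{equation}
which vanishes only for constant $f$. Call $f$ \emph{linear} if $f(S)=c+\sum_{i\in S}c_i$.

\begin{lemma}\label{lem:bochner}
There are quadratic forms $H$ and $V$ such that $E(\cL f)^2=H(f)+V(f)$, where $H\ge0$, $H(f)=0$ for linear $f$, and $\cE\le V\le\psi\,\cE$.
\end{lemma}

\begin{proof}
Expand
\[
E(\cL f)^2=\frac1{N^2}E\sum_{i,i'\in S}\ \sum_{j,j'\notin S}\theta_j\theta_{j'}D_{ij}f\,D_{i'j'}f.
\]
Let $H$ collect the terms with $i\ne i'$ and $j\ne j'$, let $V_1$ collect those with $i=i'$ and $j\ne j'$, and let $V_2$ collect all those with $j=j'$. Put $V=V_1+V_2$.

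(a) {\bf Disjoint exchanges.} Two disjoint exchanges generate a square of four sets. Denote the values of $f$ at its corners by $f_{00},f_{10},f_{01},f_{11}$. The coefficient $P(S)\theta_j\theta_{j'}$ is the same at all four corners, because it equals $\theta_{S+j+j'}/Z$ and $S+j+j'$ is the union of the four sets. The four products of differences sum to
\begin{multline*}
(f_{00}-f_{10})(f_{00}-f_{01})+(f_{10}-f_{00})(f_{10}-f_{11})\\
+(f_{01}-f_{11})(f_{01}-f_{00})+(f_{11}-f_{01})(f_{11}-f_{10})=(f_{00}-f_{10}-f_{01}+f_{11})^2 .
\end{multline*}
Thus $H\ge0$, and $H$ vanishes on linear functions.

(b) {\bf A shared responder.} Group the terms by $C=S-i$, a set of size $m-1$, and write $f_i=f(C+i)$ for $i\notin C$. Then
\[
N^2V_1(f)=\sum_C\frac{\theta_C}Z\sum_{i,j,j'}\theta_i\theta_j\theta_{j'}(f_i-f_j)(f_i-f_{j'})
=\sum_C\frac{\theta_C}{2Z}\sum_{i,j,j'}\theta_i\theta_j\theta_{j'}(f_i-f_j)^2 .
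\]
Here $i,j,j'$ are distinct and outside $C$, and the second equality comes from symmetrizing in $i$ and $j$. Grouping \eqref{eq:dir} in the same way gives
\[
N\cE(f)=\sum_C\frac{\theta_C}{2Z}\sum_{i,j\notin C}\theta_i\theta_j(f_i-f_j)^2 .
\]
For given $C,i,j$ there are $N-m-1$ choices of $j'$, each with $\theta_{j'}\in[1,\psi]$. Hence
\[
(N-m-1)\cE\le NV_1\le\psi(N-m-1)\cE .
\]

(c) {\bf A shared non-responder.} Group the terms by $U=S+j$, a set of size $m+1$. Write $f^j=f(U-j)$ for $j\in U$, and let $\bar f$ be the unweighted mean of these values. Then $\sum_{i\in S}D_{ij}f=(m+1)(f^j-\bar f)$ and $P(S)\theta_j^2=\theta_U\theta_j/Z$. Therefore
\[
N^2V_2(f)=(m+1)^2\sum_U\frac{\theta_U}Z\sum_{j\in U}\theta_j(f^j-\bar f)^2,
\]
while \eqref{eq:dir} becomes
\[
N\cE(f)=(m+1)\sum_U\frac{\theta_U}Z\sum_{j\in U}(f^j-\bar f)^2 .
\]
Hence $(m+1)\cE\le NV_2\le\psi(m+1)\cE$. Adding this to the bound in (b) proves the lemma.
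\end{proof}

{\bf The inequality for one stratum.} Let $T=\sum_{i\in S}x_i$. By \eqref{eq:gen}, $g=\cL T$, so $Eg=0$ for every $\beta$. The conditional score is $T-ET$. Differentiating $Eg=0$ thus gives $R=E(gT^\top)$, which is symmetric. Fix $b\in\mathbb R^d$ and put $f=b^\top(T-ET)$. Since $f$ is linear, Lemma \ref{lem:bochner} gives
\[
b^\top Ib=Ef^2,\qquad b^\top Rb=\cE(f),\qquad b^\top\Omega b=E(\cL f)^2=V(f).
\]

On functions with mean zero, $\cE$ is an inner product and $\cL$ is invertible. Write $V(f)=\cE(f,\cV f)$, where $\cV$ is self-adjoint for this inner product. By Lemma \ref{lem:bochner}, the spectrum of $\cV$ lies in $[1,\psi]$. Let $h=\cL^{-1}f$. Then $\cE(f,h)=Ef^2$, and $H\ge0$ gives $V(h)\le E(\cL h)^2=Ef^2$. By the Cauchy--Schwarz inequality,
\[
(Ef^2)^2=\cE(f,h)^2\le\cE(f,\cV^{-1}f)\,V(h)\le\cE(f,\cV^{-1}f)\,Ef^2 .
\]
Consequently $Ef^2\le\cE(f,\cV^{-1}f)\le\cE(f)\le V(f)$, which gives $I\preceq R\preceq\Omega$. Since $v+\psi/v\le1+\psi$ on $[1,\psi]$, we also have
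\[
V(f)+\psi Ef^2\le\cE\big(f,(\cV+\psi\cV^{-1})f\big)\le(1+\psi)\cE(f).
\]
This is \eqref{eq:key} for one stratum. Summing over strata proves these inequalities in general.

{\bf The covariance bounds.} The lower bound is the Cauchy--Schwarz inequality $\Omega\succeq RI^{-1}R$. For the upper bound we complete a square, as in the matrix Kantorovich inequality of Marshall and Olkin (1990). With $M=R^{-1}-\frac{1+\psi}{2\psi}I^{-1}$, inequality \eqref{eq:key} gives
\[
R^{-1}\Omega R^{-1}\preceq(1+\psi)R^{-1}-\psi R^{-1}IR^{-1}=\frac{(1+\psi)^2}{4\psi}I^{-1}-\psi MIM .
\]
Since $MIM\succeq0$, the proof is complete. \qed

\subsection{Proof for Theorem \ref{th:or}}\label{sec:pfor}

The efficiency bound is Theorem \ref{th:bound} with $\theta_i\in\{1,\psi\}$.

(a) {\bf Asymptotic normality.} In one table, write $(a,b,c,d)=(n_{11},n_{01},n_{10},n_{00})$ and $N=n_{..}$. Given the margins, all counts are functions of $a$. Put $\lambda(a)=\psi bc/N$. The noncentral hypergeometric law satisfies $P(a)\psi bc=P(a+1)(a+1)(d+1)$. Hence, for every function $F$,
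\begin{equation}\label{eq:stein}
E\{gF(a)\}=E[\lambda(a)\{F(a+1)-F(a)\}].
\end{equation}
Let $v(a)=\{a+d+1+\psi(b+c-1)\}/N$. When $bc>0$, we have $g(a+1)-g(a)=v(a)\in[1,\psi]$. A unit step in $a$ changes $\lambda$ by at most $\psi$ and $v$ by at most $2\psi/N$, and $\lambda\le\psi N/4$. Thus $\lambda$ is $\psi$-Lipschitz and $\lambda v$ is $2\psi^2$-Lipschitz. With $\Lambda=\sum_k\lambda_k$ and $\Gamma=\sum_k\lambda_kv_k$, we obtain
\[
E\Lambda=R,\qquad\var\Lambda\le\psi^2I,\qquad E\Gamma=\Omega,\qquad\var\Gamma\le4\psi^4I .
\]

Put $W=\sum_kg_k/\sqrt\Omega$. Its Wasserstein distance from $N(0,1)$ is at most the supremum of $|E\{F'(W)-WF(W)\}|$ over functions with $\|F'\|_\infty\le1$ and $\|F''\|_\infty\le2$ (Chen et al., 2011, Lemma 2.4). By \eqref{eq:stein} and independence of the tables,
\[
E\{WF(W)\}=\Omega^{-1/2}\sum_kE\big[\lambda_k\{F(W+v_k/\sqrt\Omega)-F(W)\}\big].
\]
By Taylor's theorem, this differs from $E\{\Gamma F'(W)\}/\Omega$ by at most $\psi/\sqrt\Omega$. Since $I\le\Omega$, the distance is at most
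\[
\frac{\sqrt{\var\Gamma}}{\Omega}+\frac{\psi}{\sqrt\Omega}\le\frac{3\psi^2}{\sqrt I}\to0 .
\]
Finally, $\hat\psi/\psi-1=\sqrt\Omega\,W/\Lambda$. Here $\Lambda/R\to1$ in probability because $I\le R$, and $\Omega/R^2\to0$ by Theorem \ref{th:bound}. The delta method gives the limit.

(b) {\bf Sharpness.} Take independent and identically distributed tables with one treated patient and $N-1$ controls. Given $m$ responders, $a$ is Bernoulli with odds $\psi m/(N-m)$. Moreover $g=v(a-Ea)$ with $v=1+(\psi-1)m/N$. The contributions of one table therefore satisfy $R_k=vI_k$ and $\Omega_k=v^2I_k$.

Let the control risk $p_0$ take the two values $\eta$ and $1-\eta$. Given $p_0$, as $N\to\infty$, we have $v\to1+(\psi-1)p_0$ and $I_k\to p_1(1-p_1)>0$, boundedly and in probability. Choose the probabilities of $\eta$ and $1-\eta$ so that their limiting contributions to $EI_k$ are in the ratio $\psi:1$. Letting $N\to\infty$ and then $\eta\to0$ gives
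\begin{equation}\label{eq:sharp}
\frac{(ER_k)^2}{E\Omega_k\,EI_k}\to\frac{(\psi+\psi)^2}{(\psi+\psi^2)(\psi+1)}=e(\psi).
\end{equation}
For fixed $N$ and $\eta$, the left side is the almost sure limit of $R^2/(\Omega I)$ as $K\to\infty$. \qed

\subsection{Proof for Theorem \ref{th:rd}}

The variables $w_k(\hat\delta_k-\delta_k)$ are independent, centered and bounded by $2\max_kw_k=o(s)$. Lindeberg's theorem gives the normal limit. Since $s\le(\sum_kw_k^2)^{1/2}\le\sum_kw_k$, we have
\[
\frac{s^2}{(\sum_kw_k)^2}\le\frac{\sum_kw_k^2}{(\sum_kw_k)^2}\le\frac{\max_kw_k}{s}\to0,
\]
which gives consistency.

Let $B=\sum_kw_k^2(\hat\delta_k-\delta_{\rm MH})^2$. Its mean is $s^2+\sum_kw_k^2(\delta_k-\delta_{\rm MH})^2$, and its variance is at most $4\max_kw_k^2\,EB=o\{(EB)^2\}$. Thus $B/EB\to1$ in probability. Replacing $\delta_{\rm MH}$ by $\hat\delta$ changes $\sqrt B$ by at most $|\hat\delta-\delta_{\rm MH}|(\sum_kw_k^2)^{1/2}$, which is $o_p(s)$ by the last display. \qed

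\subsection{Proof for Theorem \ref{th:complete}}

We use a standard consequence of local asymptotic normality.

\begin{lemma}\label{lem:lan}
Let $P$ be a strictly positive law on a finite set, with parameter $\gamma_0$, and let $Eh=0$ and $Eh^2=\tau^{-2}$ under $P$. Suppose that for each $M>0$ there is a function $h_0$ such that, for each $t\in[0,M]$ and all large $K$, the model contains a law
\[
P_{K,t}=\{1+K^{-1/2}(h_0+th)+o(K^{-1/2})\}P
\]
with parameter $\gamma_0+tK^{-1/2}+o(K^{-1/2})$. Then every valid interval has $\sigma(P)\ge\tau$.
\end{lemma}

\begin{proof}
Assume that $\sigma(P)<\infty$. Take $\Delta>2z\sigma(P)$, and consider $t=0,\Delta,\dots,J\Delta$. The product laws $P_{K,t}^K$ are contiguous to $P^K$. Under each of them, with probability tending to one, the interval contains at most one of the $J+1$ parameter values. The sum of the coverage probabilities is therefore at most $E_P\max_t(dP_{K,t}^K/dP^K)+o(1)$.

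The likelihood ratios converge jointly in law to those of a Gaussian shift with means $h_0+th$. They are uniformly integrable, since their limits have mean one. These means lie on a line and are $\Delta/\tau$ apart. Writing $\phi$ and $\Phi$ for the standard normal density and distribution function, we obtain
\[
(J+1)(1-\alpha)\le\int\max_{0\le j\le J}\phi(x-j\Delta/\tau)\,dx=1+J\Big\{2\Phi\Big(\frac\Delta{2\tau}\Big)-1\Big\}.
\]
Letting $J\to\infty$ gives $\Delta\ge2z\tau$.
\end{proof}

(a) {\bf The only unbiased estimating function.} Fix a size $u=(n_1,n_0)$, and let $(a,c)$ be the numbers of responders in the two arms. Let $\mathcal C_\gamma$ be the convex hull of the product laws $Q_1\otimes Q_0$ of $(a,c)$ whose means $n_1p_1$ and $n_0p_0$ have effect $\gamma$, with $p_1,p_0\in(0,1)$. Every law of a count is realized by exchangeable binary outcomes, so Assumption \ref{as:dep} allows all of $\mathcal C_\gamma$. We claim that a function $F(a,c)$ with mean zero throughout $\mathcal C_\gamma$ is a multiple of $g$.

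Fix an admissible pair $(p_1,p_0)$ and a law $Q_0$ with mean $n_0p_0$. The function $a\mapsto E_{Q_0}F(a,c)$ has mean zero under every $Q_1$ with mean $n_1p_1$. One such $Q_1$ is strictly positive, so this function is a multiple of $a-n_1p_1$. Hence each second difference of $F$ in $a$, viewed as a function of $c$, has mean zero under $Q_0$. As $p_0$ varies, the admissible $Q_0$ fill an open subset of the simplex. These second differences therefore vanish. The same argument applies to $c$.

Thus $F$ is affine in each count, and its mean is a linear combination of $1$, $p_0$, $p_1$ and $p_0p_1$ whose coefficients determine $F$. On the curve $p_1=p_0+\delta$, these four functions span the quadratic polynomials in $p_0$. On the curve $p_1=\psi p_0/(1-p_0+\psi p_0)$, they do so after multiplication by the denominator. In either case they satisfy exactly one linear relation, up to a multiple. This relation is $Eg=0$, which proves the claim.

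By duality, the linear span of $\mathcal C_\gamma$ consists of all signed measures $\nu$ with $\int g\,d\nu=0$.

(b) {\bf A least favorable family.} Let $P_u$ be the law of a table of size $u$ under $P$, and let $\gamma_0$ be the true effect. Obtain $P_{u,\gamma}$ by changing the effect to $\gamma$ while keeping the distribution of the control risk. Let $\dot P_u$ be its derivative at $\gamma_0$. Differentiating $E_\gamma g=0$ gives $\int g\,d\dot P_u=R_u$. The signed measure
\[
\nu=(R_u/\Omega_u)\,gP_u-\dot P_u
\]
thus has total mass zero and satisfies $\int g\,d\nu=0$. By (a), $\nu=\ell(Q^+-Q^-)$ for some $\ell\ge0$ and $Q^\pm\in\mathcal C_{\gamma_0}$.

Each of $Q^\pm$ is a finite mixture of product laws. Mixing every treated-arm factor with a small point mass at $0$ or $n_1$ gives laws $Q^\pm_\gamma\in\mathcal C_\gamma$ that tend to $Q^\pm$ as $\gamma\to\gamma_0$. For $t\in[0,M]$, put $\gamma=\gamma_0+t/\sqrt K$, and give tables of size $u$ the law
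\[
\Big(1-\frac{\ell M}{\sqrt K}\Big)P_{u,\gamma}+\frac{\ell t}{\sqrt K}Q^+_\gamma+\frac{\ell(M-t)}{\sqrt K}Q^-_\gamma .
\]
For large $K$, this is a mixture allowed by Assumption \ref{as:dep}, with effect $\gamma$. It equals
\[
P_u+K^{-1/2}\big\{\ell M(Q^--P_u)+t(R_u/\Omega_u)gP_u\big\}+o(K^{-1/2}).
\]
Carry out this construction for every size, keeping the $\rho_u$ fixed. Lemma \ref{lem:lan} then applies with $h=(R_u/\Omega_u)g$, for which $Eh^2=\sum_u\rho_uR_u^2/\Omega_u$. \qed

\subsection{Proof for Theorem \ref{th:maximin}}

(a) Assume that $\psi\ge1$. At a binomial law, $g_k$ has mean zero given the margins, so the MH interval has $\sigma^2=E\Omega_k/(ER_k)^2$. Taking expectations in \eqref{eq:key} for one table gives
\[
2(\psi\,E\Omega_k\,EI_k)^{1/2}\le E\Omega_k+\psi EI_k\le(1+\psi)ER_k .
\]
Its efficiency is therefore at least $e(\psi)$.

Conversely, each law in part (b) of Section \ref{sec:pfor} has a single table size and risks bounded away from $0$ and $1$. By Theorem \ref{th:complete}, no valid interval is more efficient than the MH interval at these laws. By \eqref{eq:sharp}, no valid interval guarantees more than $e(\psi)$.

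(b) Put $v_k=(n_{.0k}p_{1k}q_{1k}+n_{.1k}p_{0k}q_{0k})/n_{..k}$. It lies in $[v_0,\kappa v_0]$, where $v_0=\epsilon(1-\epsilon)$. The MH interval has $\sigma^2=E(w_kv_k)/(Ew_k)^2$, and $\sigma_*^{-2}=E(w_k/v_k)$. Multiply the inequality $v_k/v_0+\kappa v_0/v_k\le1+\kappa$ by $w_k$ and take expectations. As in (a), the efficiency is at least $e(\kappa)$.

Equality holds when there is one table size, $\delta=0$, and the risk is $\epsilon$ or $1/2$ with equal probability. By Theorem \ref{th:complete}, no valid interval does better at this law. \qed

\subsection{Proof for Theorem \ref{th:ate}}

(a) {\bf The guarantee.} Condition on a stratum of size $N$ and on its risks, and omit the index $k$ from the counts and weights. With $D=n_{.1}-n_{.0}$, we have $w=(N^2-D^2)/(4N)$, $ED^2=N$ and $ED^4=3N^2-2N$. Let $\tilde w=4Nw/(N-1)$, which is proportional to the size-corrected weight. Then
\[
E\tilde w=N,\qquad E\tilde w^2=N^2\Big\{1+\frac2{N(N-1)}\Big\}\le\frac{N^3}{N-1}.
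\]
With $0/0=0$, we have $w^2/n_{.1}=wn_{.0}/N$. By symmetry between the arms, its mean is $Ew/2$. Hence $E(\tilde w^2/n_{.a})=2N^2/(N-1)$ for $a=0,1$.

The estimating function $\tilde w(\hat\delta_k-\delta_{\rm ATE})$ has conditional mean $N(\delta_k-\delta_{\rm ATE})$, and therefore unconditional mean zero. Its conditional second moment is
\[
(\delta_k-\delta_{\rm ATE})^2E\tilde w^2+\sum_ap_{ak}q_{ak}E\Big(\frac{\tilde w^2}{n_{.a}}\Big)
\le\frac N{N-1}\Big\{N^2(\delta_k-\delta_{\rm ATE})^2+2N\sum_ap_{ak}q_{ak}\Big\}.
\]
The terms are bounded and independent across strata, so the sandwich interval is valid. Since $N\ge r$, it has $\sigma^2\le\sigma_*^2\,r/(r-1)$.

(b) {\bf No better guarantee.} Let all strata have size $r$, and let $p_0=p_1=p$ follow the ${\rm Beta}(\eta,\eta)$ distribution. Put $v=E\{p(1-p)\}=\eta/(4\eta+2)$, so that $\sigma_*^2=4v/r$. Perturb this law by
\[
\operatorname{logit}p_a=\operatorname{logit}p+(a-1/2)\,t/v .
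\]
At $t=0$, the derivative of $\delta_{\rm ATE}$ is one. Writing $A_i$ and $Y_i$ for the treatments and outcomes in a stratum, the score of its table is
\[
h=\frac1v\sum_{i=1}^r(A_i-1/2)(Y_i-\tilde p),\qquad\tilde p=E(p\mid Y_1,\dots,Y_r)=\frac{r\bar Y+\eta}{r+2\eta}.
\]
At $t=0$ the treatments are independent of the outcomes, and $|\bar Y-\tilde p|\le\eta/r$. Thus
\[
Eh^2=\frac1{4v^2}E\Big\{\sum_i(Y_i-\bar Y)^2+r(\bar Y-\tilde p)^2\Big\}\le\frac{(r-1)v+\eta^2/r}{4v^2}.
\]
By Lemma \ref{lem:lan} with $h_0=0$, every valid interval has efficiency at most
\[
\sigma_*^2Eh^2\le1-\frac1r+\frac{\eta(4\eta+2)}{r^2}.
\]
Letting $\eta\to0$ completes the proof. \qed

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Abadie, A., Ghadiri, M., Jadbabaie, A. and JafariNodeh, M. (2025). Unbiased regression-adjusted estimation of average treatment effects in randomized controlled trials. arXiv:2511.03236.
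\item Baddeley, A. J. (2000). Time-invariance estimating equations. \emph{Bernoulli} 6, 783--808.
\item Birch, M. W. (1964). The detection of partial association, I: the $2\times2$ case. \emph{J. R. Stat. Soc. B} 26, 313--324.
\item Boudou, A.-S., Caputo, P., Dai Pra, P. and Posta, G. (2006). Spectral gap estimates for interacting particle systems via a Bochner-type identity. \emph{J. Funct. Anal.} 232, 222--258.
\item Brascamp, H. J. and Lieb, E. H. (1976). On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems. \emph{J. Funct. Anal.} 22, 366--389.
\item Breslow, N. (1981). Odds ratio estimators when the data are sparse. \emph{Biometrika} 68, 73--84.
\item Caputo, P. (2008). On the spectral gap of the Kac walk and other binary collision processes. \emph{ALEA} 4, 205--222.
\item Chafa\"i, D. and Joulin, A. (2013). Intertwining and commutation relations for birth--death processes. \emph{Bernoulli} 19, 1855--1879.
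\item Chamberlain, G. (1987). Asymptotic efficiency in estimation with conditional moment restrictions. \emph{J. Econometrics} 34, 305--334.
\item Chen, L. H. Y., Goldstein, L. and Shao, Q.-M. (2011). \emph{Normal Approximation by Stein's Method}. Springer.
\item Davis, L. J. (1985). Generalization of the Mantel-Haenszel estimator to nonconstant odds ratios. \emph{Biometrics} 41, 487--495.
\item Donner, A. and Hauck, W. W. (1986). The large-sample relative efficiency of the Mantel-Haenszel estimator in the fixed-strata case. \emph{Biometrics} 42, 537--545.
\item Glimm, E. (2026). The Cochran--Mantel--Haenszel test as a test of the average treatment effect in stratified randomized trials. arXiv:2610.01362.
\item Greenland, S. and Robins, J. M. (1985). Estimation of a common effect parameter from sparse follow-up data. \emph{Biometrics} 41, 55--68.
\item Hahn, J. (1997). A note on the efficient semiparametric estimation of some exponential panel models. \emph{Econometric Theory} 13, 583--588.
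\item Hauck, W. W. and Donner, A. (1988). The asymptotic relative efficiency of the Mantel-Haenszel estimator in the increasing-number-of-strata case. \emph{Biometrics} 44, 379--384.
\item Koehler, F., Heckett, A. and Risteski, A. (2023). Statistical efficiency of score matching: the view from isoperimetry. \emph{International Conference on Learning Representations}.
\item Liang, K.-Y. (1985). Odds ratio inference with dependent data. \emph{Biometrika} 72, 678--682.
\item Liang, K.-Y. (1987). Extended Mantel-Haenszel estimating procedure for multivariate logistic regression models. \emph{Biometrics} 43, 289--299.
\item Lindsay, B. G. (1983). Efficiency of the conditional score in a mixture setting. \emph{Ann. Statist.} 11, 486--497.
\item Mantel, N. and Haenszel, W. (1959). Statistical aspects of the analysis of data from retrospective studies of disease. \emph{J. Natl. Cancer Inst.} 22, 719--748.
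\item Marshall, A. W. and Olkin, I. (1990). Matrix versions of the Cauchy and Kantorovich inequalities. \emph{Aequationes Math.} 40, 89--93.
\item Maystre, L. and Grossglauser, M. (2015). Fast and accurate inference of Plackett--Luce models. \emph{Advances in Neural Information Processing Systems} 28.
\item Negahban, S., Oh, S. and Shah, D. (2017). Rank centrality: ranking from pairwise comparisons. \emph{Oper. Res.} 65, 266--287.
\item Qiu, X., Qian, Y., Yi, J., Wang, J., Du, Y., Yi, Y. and Ye, T. (2024). Clarifying the role of the Mantel-Haenszel risk difference estimator in randomized clinical trials. arXiv:2408.12541.
\item Tarone, R. E., Gart, J. J. and Hauck, W. W. (1983). On the asymptotic inefficiency of certain noniterative estimators of a common relative risk or odds ratio. \emph{Biometrika} 70, 519--522.
\item Tukey, J. W. (1948). Approximate weights. \emph{Ann. Math. Statist.} 19, 91--92.
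\item Wu, E. and Gagnon-Bartsch, J. A. (2018). The LOOP estimator: adjusting for covariates in randomized experiments. \emph{Evaluation Review} 42, 458--488.
\end{list}}

\end{document}
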